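\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|{#1}\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Constant-rate quantum repeaters of fixed size from a single module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a quantum repeater in which neither the number of memories per station nor the rate of entanglement distribution depends on the distance. Its only two-qubit operation is the remote nondestructive parity measurement (RNPM) with threshold detectors. It works for any nonzero optical efficiency, and it tolerates a distance-independent amount of gate, memory and detector noise. The first pairs are ready after the light travel time plus a subpolynomial delay. Earlier repeaters with noisy operations need either growing stations or a decreasing rate. The construction rests on a general theorem: below a constant noise threshold, an arbitrarily long chain of three-qubit stations delivers almost one high-fidelity Bell pair per clock step. It also follows that noisy stations of bounded size can approach the two-way capacity of an elementary link at every distance.
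\end{abstract}
\maketitle

Every station of a quantum repeater adds noise of its own, so a longer chain needs stronger protection. The best one could hope for is that this protection costs nothing per station: identical devices of fixed size would be laid along a line of any length $L$, and would supply entanglement at a fixed rate.

Known repeaters fall short of this in one of two ways. The first group keeps the stations small and gives up speed. Azuma, Takeda, Koashi and Imoto \cite{ATKI} built a repeater from one optical module, the remote nondestructive parity measurement (RNPM), with a time per pair of $\exp[O(\log^2L)]$. Nested distillation makes the time polynomial \cite{BDCZ}, even with two qubits per station \cite{CTSL}. Fault-tolerant computation on a line \cite{AB,GB} does better, but its time overhead still diverges with $L$; the ``constant rate'' of Ref.~\cite{GB} is a density of stored qubits. The second group keeps the speed and enlarges the stations. Encoded repeaters need a number of qubits per station that is polylogarithmic in $L$ \cite{Jiang,Fowler,Mura}. So do the protocols with constant yield \cite{Zwerger,SPG}, whose overhead is constant only per transmitted pair. The one-shot protocol of Ref.~\cite{HK} uses devices of fixed size, but on a strip of polylogarithmic width. Logarithmic growth is even known to be necessary when each station receives, processes and forwards a whole code block \cite{MPS}.

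In this paper, we show that both costs can be avoided at once, with the hardware of Ref.~\cite{ATKI}. The idea is to let a long stretch of small stations act as one large station. Such a station is slow, but it contains many independent workshops, which take turns in using the line and then process their qubits in parallel. We arrange this so that a noisy chain simulates many copies of a shorter and less noisy chain with almost no loss of total throughput, and we iterate the simulation.

Several ingredients are borrowed. Hierarchical simulation is the standard route to threshold theorems \cite{Gacs,AB,AGP}. Codes that grow from level to level, so that the product of their rates converges, are due to Yamasaki and Koashi \cite{YK}; they were put on a line in Ref.~\cite{GB} and used to distill locally encoded pairs in Ref.~\cite{Pattison}. Decoding larger blocks at rarer relays appears in classical relaying \cite{LS}. Our contribution is the simulation that preserves throughput with a fixed number of qubits per station, and its consequences.

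We first specify the hardware. Alice and Bob are joined by $N$ stations at spacing $l_0$, so that $L=(N+1)l_0$. Each memory qubit admits the gates $\hat Z$ and $\hat H$ and a $Z$-basis measurement. The RNPM can be applied to two qubits in the same station or in adjacent ones. Let $\eta$ be the efficiency of the threshold detectors, $\tau$ the local transmittance, and $L_{\rm att}$ the attenuation length. The overall efficiency is $\kappa=\eta\tau$ within a station and $\kappa=\eta\tau e^{-l_0/2L_{\rm att}}$ between stations. We use the following result of Ref.~\cite{ATKI}, in which $\mu>0$ (there $2\beta^2\eta$) is set freely by the laser intensity. A detector clicks with probability $1-e^{-\mu}$, whatever the state of the qubits. In that event $\hat Z\hat Z$ is measured correctly and nondestructively, and one qubit suffers a phase flip with probability
\begin{equation}
\epsilon=\frac{1-e^{-\mu(2/\kappa-1)}}{2}\le\frac{\mu}{\kappa}.\label{eq:eps}
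\end{equation}
Without a click the qubits only suffer random phase flips, because the lost light is in coherent states whose signs are their $Z$ values.

We also allow noise that the repeater of Ref.~\cite{ATKI} leaves out. Independently and with probability $\nu$ each, an operation or a waiting slot is followed by a Pauli error, a readout is flipped, and a detector gives a dark count. As usual, classical computation is free and classical signals travel reliably at speed $c$. We do not count the users' storage of delivered qubits, which in key distribution can be measured on arrival.

\begin{theorem}\label{th:main}
Fix $\eta,\tau\in(0,1]$, $l_0$, and $F<1$. There are constants $q$, $\Delta$ and $\nu_0>0$ such that, for every $N$ and every $\nu\le\nu_0$, stations with $q$ memories each deliver pairs of fidelity at least $F$ at a rate $R$, the first ones by time $T$, where
\begin{equation}
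R\ge\frac1{2\Delta},\qquad T\le\frac Lc+\Delta\,e^{O((\log\log N)^2)}.\label{eq:main}
\end{equation}
\end{theorem}

The dependence on $L$ is optimal up to constant factors. The rate is limited by the capacity of one link \cite{PLOB}, and causality forbids entanglement between the users before time $L/2c$.

We prove the theorem through a simpler model, which we call a \emph{chain}. Each site $x=1,\dots,N$ has a data qubit $D_x$ and two ports $W_x$ and $E_x$. A \emph{step} begins with a fresh Bell pair $\ket{\Phi^+}$ on each of the $N+1$ links $E_xW_{x+1}$, where the outermost halves $E_0$ and $W_{N+1}$ are handed to Alice and Bob. Each site then executes an \emph{instruction} and discards its ports. An instruction is a sequence of at most three operations on the qubits of the site, each being a preparation of $\ket0$ or $\ket+$, a C-NOT, or a destructive $X$ or $Z$ measurement. A \emph{schedule} fixes all instructions in advance, and also which of their qubits the users keep.

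Pauli corrections may depend on earlier outcomes anywhere in the chain, and we treat them as instantaneous and noiseless. This is legitimate because they need never be applied. They can be commuted through the rest of the schedule, where they only reinterpret outcomes, and they end as one correction on each of Bob's qubits \cite{Knill}. No site ever waits for a distant message.

A \emph{fault} at the location $(x,t)$ puts any Pauli error on $D_x$ at the end of step $t$, and flips any of the outcomes of that instruction. This includes Pauli errors on the ports and links, since an error on one half of a Bell pair can be moved to the other half and pushed through the instruction. Locations are faulty independently, each with probability at most $p$. The content of the faults is arbitrary.

\begin{theorem}\label{th:chain}
For every $\delta>0$ there are $p_0>0$ and $C_\delta$ with the following property. For every $N$ there is a schedule of $J=\exp[O((\log\log N)^2)]$ steps which, for all $p\le p_0$, leaves the users with at least $(1-\delta)J$ pairs, each of fidelity at least $1-C_\delta p$.
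\end{theorem}

We now describe the simulation behind this theorem. It uses two codes. For an integer $m\ge7$, put
\begin{equation}
n=2^m-1,\qquad K=n-12m.
\end{equation}
The binary narrow-sense BCH code of length $n$ and designed distance $13$ has dimension at least $n-6m$. It contains its dual, because $13\le2^{\lceil m/2\rceil}-1$ \cite{BCH}. It thus gives a CSS code that corrects six errors and has at least $K$ logical qubits, of which we use $K$. This is the \emph{outer code}. By Gaussian elimination, its encoder is a circuit $\hat U$ of at most $n^2$ C-NOTs acting on the inputs and on ancillas in $\ket0$ and $\ket+$. The \emph{inner code} is the $13\times13$ Bacon--Shor code \cite{Bacon}, which stores one qubit in a \emph{block} of $169$ qubits. Its logical operations and its recovery have fixed size and are given in Appendix A.

A \emph{workshop} is a stretch of $508n$ sites. Its data qubits hold $n$ west blocks, then $n$ east blocks, then $K$ storage blocks and one ancilla. West and east blocks are called receiving blocks. A workshop can perform one operation on its data qubits per step, using only its own links. For a C-NOT, the sites between the two operands swap entanglement by Bell measurements on their ports, and the operands consume the resulting pair to teleport the gate \cite{Eisert}.

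A \emph{section} contains $G$ workshops, with $G$ chosen below, and so needs $B=508nG$ sites. We cut a chain of $N\ge B$ sites into $N'=\lfloor N/B\rfloor$ sections, the last of which also takes the leftover sites. Let $\Pi'$ be a schedule for a chain of $N'$ sites. Section $X$ will play site $X$ in $M=KG$ copies of $\Pi'$, with $K$ copies in each workshop. One step of $\Pi'$ is simulated by the following \emph{cycle}.

(i) \emph{Collection.} There is one step for each $g\le G$ and $j\le n$. In workshop $g$ of every section, the first site of west block $j$ moves its port $W$ into its data qubit, and the first site of east block $j$ does the same with its port $E$. The sites between these two are idle. All other sites of the chain Bell-measure their ports. After $nG$ steps, the $g$th workshops of adjacent sections share $n$ raw pairs, and so do the end workshops and the users.

(ii) \emph{Encoding.} Each workshop encodes every collected qubit into its block. It then runs the recovery on every occupied block, including the storage blocks.

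(iii) \emph{Distillation.} Each workshop applies $\hat U^{-1}$ to the logical qubits of its west blocks, and likewise to its east blocks, and measures the ancilla positions in their bases. Since $\hat U$ is real, $\hat U^{-1}\otimes\hat U^{-1}$ leaves $\ket{\Phi^+}^{\otimes n}$ unchanged. The sums of the outcomes at the two ends of a link are therefore the outer syndrome of the errors on the raw pairs. A Pauli correction gives $K$ perfect pairs if at most six raw pairs were in error \cite{BDSW}. On a link to a user there is no distillation, and the first $K$ raw pairs are kept.

(iv) \emph{Execution.} For each $i\le K$, the workshop executes the instruction of $\Pi'$ at the logical level. The $i$th remaining west and east blocks are the ports, and the $i$th storage block is the data qubit.

In (iii) and (iv), each logical preparation or C-NOT is followed by recovery on the blocks involved. Stages (ii)--(iv) take at most $c_1n^2$ steps for an absolute integer constant $c_1$, and all workshops perform them simultaneously. We choose $G=c_1n^2$ and pad these stages to exactly $G$ steps. A cycle then has $S=(n+1)G$ steps, and
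\begin{equation}
\frac MS=1-\frac{12m+1}{2^m},\qquad 2BS\le V:=c_2\,64^m,\label{eq:size}
\end{equation}
with an absolute constant $c_2\ge1$. The first relation is the point of the construction. Although a workshop needs of order $n^2$ steps to process $n$ pairs, the line is occupied with collection for all but a fraction $2^{-m}$ of the time.

Call the set of locations of one section during one cycle a \emph{cell}. It has at most $V$ locations, and it corresponds to one location of $\Pi'$. A cell is \emph{good} if it contains at most one fault, and \emph{bad} otherwise. The following lemma is proved in Appendix A.

\begin{lemma}\label{lem:sim}
For any faults, the decoded outcomes and the qubits kept by the users are those of $M$ copies of $\Pi'$ subject only to
(a) faults at locations whose cells are bad, and
(b) Pauli errors on those qubits of a user that were delivered in a cycle in which the cell next to that user contains a fault.
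\end{lemma}

\emph{Long-distance quantum communication at a constant rate:}
We prove Theorem~\ref{th:chain} by iterating the simulation. Level $0$ is the given chain. Level $k$ simulates level $k+1$ with $m=m_0+k$, and we write $B_k,S_k,M_k,V_k$ for the corresponding parameters. Thus $V_k=64^kV_0$, $N_0=N$, and $N_{k+1}=\lfloor N_k/B_k\rfloor$. We stop at the first level $h$ for which $N_h<B_h$ or $2^h\ge1+\log_2N$. At that level the schedule is a single step, in which every site Bell-measures its ports. In the absence of errors this gives the users one Bell pair.

The resulting schedule at level $0$ has $J=\prod_{k<h}S_k$ steps and delivers $\prod_{k<h}M_k$ pairs. By Eq.~(\ref{eq:size}), the number of pairs per step is at least
\begin{equation}
1-\sum_{m\ge m_0}\frac{12m+1}{2^m}=1-\frac{24m_0+26}{2^{m_0}},
\end{equation}
which exceeds $1-\delta$ for a suitable $m_0\ge7$ depending only on $\delta$. Since $h=O(\log\log N)$, we also have $J\le V_0^h\,64^{h^2/2}=\exp[O((\log\log N)^2)]$.

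To bound the errors, mark the faulty locations of level $0$, and mark a location of level $k+1$ if its cell contains at least two marks. By Lemma~\ref{lem:sim} and induction, every copy of every level has faults only at marked locations. Cells are disjoint, so the marks within one level are independent. Their probabilities are at most $\pi_k$, where
\begin{equation}
\pi_0=p,\qquad \pi_{k+1}=(V_k\pi_k)^2.
\end{equation}
The numbers $a_k:=(64V_k)^2\pi_k$ satisfy $a_{k+1}=a_k^2$. For
\begin{equation}
p\le p_0:=\frac1{2(64V_0)^2}\label{eq:threshold}
\end{equation}
we have $a_0\le1/2$, and hence
\begin{equation}
V_k\pi_k\le64^{-k}V_0\,p,\qquad \pi_k\le2^{1-2^k}p.\label{eq:decay}
\end{equation}

Consider one delivered pair. At each level $k<h$, Alice's qubit is delivered in one cycle, and so is Bob's. The pair is perfect if none of the corresponding $2h$ end cells contains a mark and no location of level $h$ is marked. If we stopped because $N_h<B_h$, then $N_h\pi_h\le V_h\pi_h$. Otherwise $N_h\pi_h\le p$ by Eq.~(\ref{eq:decay}). In both cases the infidelity is at most
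\begin{equation}
2\sum_{k<h}V_k\pi_k+N_h\pi_h\le\frac{128}{63}V_0\,p+p\le3V_0\,p.
\end{equation}
This proves Theorem~\ref{th:chain} with $C_\delta=3V_0$. Appendix A shows that the theorem also holds when a fault is an arbitrary operation on its site.

The schedule can be repeated without pause. If the noise is stationary and independent between repetitions, the batches are independent copies of one Bell-diagonal state. For infidelity at most $e\le1/2$ per pair, subadditivity bounds the entropy per pair by $H_2(e)+e\log_23$, where $H_2$ is the binary entropy. Users with reliable local processing can therefore extract ebits or secret bits at a rate of at least $1-H_2(e)-e\log_23$ per pair by hashing \cite{BDSW}.

Theorem~\ref{th:chain} does not conflict with the known limits. The impossibility results for a line of small stations concern protocols of constant duration (see Ref.~\cite{HK}), or relays that process each block on their own \cite{MPS,NFT}. Here a batch uses each link a number of times that grows with $N$, and each large code block is held by many stations jointly.

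\emph{Realization by the RNPM protocol:}
It remains to build one site of the chain from the optical module. Equation~(\ref{eq:eps}) makes an RNPM accurate only when it rarely succeeds. This is harmless for preparing a known state, which can be attempted many times, but not for acting on stored data. We therefore prepare the state that encodes each instruction beforehand, and teleport the data through it \cite{GC,Knill}. The Bell measurements needed for this are made reliable by a repetition code, in the manner of Ref.~\cite{Lee}. Appendix B proves the following.

\begin{lemma}\label{lem:rnpm}
For all $\eta,\tau\in(0,1]$, $l_0$, and $p\in(0,1/2]$, there are $\Delta$ and $\nu_0>0$ such that, for $\nu\le\nu_0$, stations with $q=O[(\eta\tau)^{-1}\log(1/p)]$ memories realize a chain with steps of duration $\Delta$ and independent faults of probability at most $p$.
\end{lemma}

Take $\delta=1/2$ and $p=\min\{p_0,(1-F)/C_\delta\}$. Then every interval $J\Delta$ yields at least $J/2$ pairs of fidelity at least $F$, and all outcomes reach Bob within a further time $L/c$. This proves Theorem~\ref{th:main}. The loss in the fiber affects $\Delta$ and $\nu_0$, but not $q$.

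\emph{Approaching the capacity of a link:}
Theorem~\ref{th:chain} applies to other hardware as well. Suppose that neighbors are joined by a finite-dimensional channel with two-way assisted quantum capacity $Q_2$. With unlimited noiseless stations, the capacity of the whole line is $Q_2$ per use of each link \cite{Pirandola}. We can approach this value with stations of bounded size whose gates and memories have Pauli noise.

Fix $\delta$ and $p\le p_0$. By the definition of $Q_2$, some finite protocol converts $n_c$ channel uses into $k_c\ge(1-\delta)Q_2n_c$ pairs with joint fidelity at least $1-p/4$. Random bilateral Pauli gates turn their imperfection into Pauli errors. Run this protocol on each link in each step, and let the $k_c$ pairs feed $k_c$ parallel chains. Each step involves a fixed number of local operations per station. Hence, below a constant noise level, each chain has independent faults of probability at most $p$. At every distance, the users obtain at least $(1-\delta)^2Q_2$ pairs per channel use, each of fidelity at least $1-C_\delta p$. Both $\delta$ and $C_\delta p$ can be made arbitrarily small, and the required station size and noise level do not depend on $N$.

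At the other extreme, take a line of single qubits with noisy nearest-neighbor gates. Grouping the qubits in triples $W_xD_xE_x$ gives a chain whose steps have constant depth. Such a line is therefore a fault-tolerant quantum bus whose bandwidth does not depend on its length.

We have shown that the distance need not enter the size of a repeater station, the quality of its components, or the rate it supports, and that the RNPM with threshold detectors suffices at any nonzero efficiency. The result concerns scaling. We have made no attempt to optimize the constants: the threshold in Eq.~(\ref{eq:threshold}) is extremely small, and our $\Delta$ is extremely large. We do not claim an advantage over optimized designs at terrestrial distances. Finding practical constants, and reducing the batch length $J$ toward $\log N$, are natural next problems.

\appendix
\onecolumngrid

\section{The performance of the simulation}

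Here we prove Lemma~\ref{lem:sim}. We defer the Pauli corrections of $\Pi'$ itself to the end, and we fix the faults and their contents. The noisy run is then the fault-free run accompanied by a propagating Pauli error and by flips of outcomes. Both are determined by the faults. Indeed, the corrections for swapping and gate teleportation are linear in the outcomes, and all other corrections depend only on syndromes, which vanish in the fault-free run. We may multiply the error by any Pauli operator that stabilizes the fault-free state.

In stage (i), a fault affects the data qubit of its own site and at most one of the pairs being created. We place the latter error on the half of the pair that lies in the section of the fault. In stages (ii)--(iv), a fault affects the data qubit of its own site and the operands of the current operation. For a teleported C-NOT, for example, a flipped outcome causes a $Z$ error on the control or an $X$ error on the target. A flipped measurement of a data qubit is an error on that qubit just before the measurement. In all stages, therefore, \emph{one fault amounts to Pauli errors on at most three data qubits of its own section}.

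\subsection{Operations on the inner code}

Label the qubits of a block by a row $i$ and a column $j$, with $1\le i,j\le13$, and define
\begin{equation}
\hat Z^{(j)}=\prod_i\hat Z_{ij},\qquad \hat X^{(i)}=\prod_j\hat X_{ij}.
\end{equation}
The stabilizers are $\hat Z^{(j)}\hat Z^{(j+1)}$ and $\hat X^{(i)}\hat X^{(i+1)}$, and the logical operators are $\hat Z^{(1)}$ and $\hat X^{(1)}$. The gauge operators $\hat Z_{ij}\hat Z_{i,j+1}$ and $\hat X_{ij}\hat X_{i+1,j}$ commute with all of these, and each stabilizer is a product of $13$ gauge operators.

For a Pauli error on the block, let $u_j=1$ if it anticommutes with $\hat Z^{(j)}$, let $v_i=1$ if it anticommutes with $\hat X^{(i)}$, and let the other entries be $0$. The syndromes and decoded outcomes below depend on the error only through $u,v\in\mathbb F_2^{13}$. Its \emph{logical error} is $\hat X^{{\rm maj}(u)}\hat Z^{{\rm maj}(v)}$, where ${\rm maj}$ is the majority. Its \emph{residual} is the larger of the Hamming distances of $u$ and $v$ from their nearest constant vectors. A single-qubit error changes at most one entry of $u$ and one of $v$.

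The logical operations are as follows.
\begin{itemize}
\item A C-NOT is applied qubit by qubit. It adds $u$ of the control to $u$ of the target, and $v$ of the target to $v$ of the control.
\item To measure $Z$, we measure all qubits in the $Z$ basis and take the majority of the column parities. The result is flipped by ${\rm maj}(u)$.
\item To encode the qubit $(1,1)$, we prepare the rest of the first row in $\ket0$ and copy $(1,1)$ onto it by C-NOTs. We then prepare each $(i,j)$ with $i>1$ in $\ket+$ and apply a C-NOT from it to $(1,j)$.
\item To prepare $\ket0$, we start with the first row in $\ket0$ and apply only the second part of the encoder. No gate joins different columns.
\item The $X$ measurement and the preparation of $\ket+$ are obtained by exchanging $X$ with $Z$ and rows with columns.
\end{itemize}

The recovery consists of three successive rounds. In each round, all gauge operators of one type and then all of the other type are measured. Each measurement uses the freshly prepared ancilla and two C-NOTs. Products of the outcomes give the syndromes $u_j+u_{j+1}$ and $v_i+v_{i+1}$. If the first two rounds give the same syndromes, we accept them; otherwise we accept those of the third round. We then apply a correction whose vectors have weight at most six and have the accepted syndromes. The recovery has two properties.
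\begin{itemize}
\item[(R1)] Without a fault, it sets the residual to zero and keeps the logical error.
\item[(R2)] With one fault, it leaves a residual of at most $3$. It keeps the logical error if the initial residual was at most $3$.
\end{itemize}
Property (R1) is immediate. For (R2), note that an error on the ancilla spreads to at most one qubit of the block, or to both operands as a gauge operator. The fault therefore changes $u$ to $u+w$, with $w$ of weight at most $3$, and it corrupts the outcomes of only one round. If the first two rounds agree, one of them is fault-free. If they disagree, the third is fault-free. In either case the accepted syndrome is that of a vector $u^*\in\{u,u+w\}$. The correction turns $u^*$ into the constant vector with entries ${\rm maj}(u^*)$, and the final vector differs from this by $0$ or $w$. If $u$ was within distance $3$ of a constant vector, then $u^*$ is within distance $6<13/2$ of it, so ${\rm maj}(u^*)={\rm maj}(u)$. The same argument applies to $v$.

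\subsection{Good cells}

A good cell has the following properties, whatever errors its storage blocks carry initially.
\begin{itemize}
\item[(G1)] From the end of stage (ii) to the end of the cycle, the logical errors and the flips of decoded outcomes evolve as in the fault-free logical circuit. All blocks finish with residual at most $3$.
\item[(G2)] If the preceding cell of the same section is also good, the logical errors of the storage blocks do not change between the end of the preceding cycle and the end of stage (ii).
\item[(G3)] At the end of stage (ii), at most three receiving blocks have a logical error, and none does if the cell has no fault.
\end{itemize}

For (G1), consider the end of stage (ii). If no fault has occurred yet, all residuals vanish by (R1). Otherwise all residuals are at most $3$. Indeed, either the recovery of a block contained the fault, and (R2) applies, or it was fault-free and at most three qubits of the block were hit afterwards.

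Now follow the logical operations, each taken together with its recoveries. Before the fault, the residuals remain zero. The operation containing the fault thus starts from zero residuals. If the fault lies in a recovery, (R2) applies. If it lies in a C-NOT or a measurement, it changes at most three entries of each vector, since a qubit-by-qubit C-NOT copies a single-qubit error to at most one qubit of the other block. The same bound holds for blocks that are idle during the fault. No majority is affected in these cases. If the fault lies in the preparation of $\ket0$, it changes at most three entries of $u$, but $v$ may be arbitrary. The subsequent fault-free recovery leaves at worst a logical $Z$ error, which stabilizes the prepared state. The case of $\ket+$ is symmetric.

After the fault, each operation starts from residuals of at most $3$. A C-NOT adds two vectors, and the sum is within distance $6$ of the sum of the two constant vectors. The logical errors therefore propagate as under an ideal C-NOT, and (R1) removes the residuals. A measurement is flipped exactly by the logical error. This proves (G1).

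For (G2), a storage block enters with residual at most $3$, by (G1) for the preceding cell. A fault before its recovery raises the residual to at most $6$ and changes no majority, and (R1) then applies. A fault during its recovery is covered by (R2). A fault after its recovery hits a block of zero residual.

For (G3), the receiving blocks are prepared anew in each cycle, and by our placement of errors no fault of another cell affects them. The one fault of the cell touches at most three of them. Encoding and recovery never couple different blocks, so the others are free of error.

\subsection{Links and bad cells}

Regard the logical errors and the flips of decoded outcomes as errors in the logical circuit made of the raw pairs, stage (iii) and stage (iv). By (G1) and (G2), they are those produced by Pauli faults inserted in three kinds of places only: on the raw pairs, inside bad cells, and on storage qubits between two cycles of which at least one is bad.

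Consider a link between the $g$th workshops of two good cells. By (G3), at most six of its $n$ raw pairs are in error, and by (G1) stage (iii) is carried out correctly at both ends. The $K$ distilled pairs are therefore perfect.

If one of the two cells is bad, the output is still $K$ Bell pairs with some Pauli errors, because all faults and corrections are Pauli operators. We move these errors to the halves in a bad cell and push them through its instructions. They become faults of the corresponding location of $\Pi'$. The same holds for faults inside stage (iv) of a bad cell.

An error on a storage qubit between two cycles is a fault of the earlier location if the earlier cell is bad. Otherwise the later cell is bad, and we push the error through its instruction. All faults found so far are of type (a).

Finally, a raw pair shared with a user can be in error only if the end cell contains a fault. The pair is used without distillation, and we move its error to the user's half. This is an error of type (b), and Lemma~\ref{lem:sim} follows.

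\subsection{Faults that are not Pauli errors}

Let a faulty location now perform an arbitrary operation on the qubits and outcomes of its site. Defer all corrections, keep the outcomes in quantum registers, and retain all discarded qubits. For a fixed set of faulty locations, each Kraus operator of the run is a linear combination of runs with Pauli faults at those locations.

The condition under which we showed a given pair to be perfect depends only on the set of faulty locations. When it holds, every term of the combination lies in the range of
\begin{equation}
\sum_y|y\rangle\langle y|\otimes\hat\sigma_y^\dagger|\Phi^+\rangle\langle\Phi^+|\hat\sigma_y\otimes\hat 1,
\end{equation}
where $y$ is the full record of outcomes and $\hat\sigma_y$ is the final correction of that pair. The combination lies in the same subspace, so the fidelity bound of Theorem~\ref{th:chain} is unchanged.

\section{The performance of the chain built from the RNPM protocol}

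Here we prove Lemma~\ref{lem:rnpm}. The gates $\hat Z$ and $\hat H$ and the $Z$ measurement also provide $\hat X$, the $X$ measurement, and the preparation of $\ket0$ and $\ket+$. Conjugating an RNPM by Hadamard gates gives a measurement of $\hat X\hat X$.

Each qubit of a site is stored in $r$ memories as $\ket\pm\mapsto\ket\pm^{\otimes r}$. The logical $Z$ is the product of all $\hat Z_i$, and the logical $X$ is any one $\hat X_i$. Both can be measured qubit by qubit. The qubits handed to the users are not encoded. We take $\nu=0$ until the last subsection.

\subsection{Bell measurement}

For two encoded qubits $a$ and $b$, apply a local RNPM with $\mu=\eta\tau/4$ to each pair $a_ib_i$. After a click, measure both memories in the $X$ basis. Without a click, measure both in the $Z$ basis. In each case, keep only the product of the two results.

On each pair, this is exactly an ideal Bell measurement with a noisy report. The value of $\hat Z\hat Z$ is always reported correctly. The value of $\hat X\hat X$ is erased with probability $1-s$, where $s=1-e^{-\mu}$, and otherwise it is flipped with probability $\epsilon\le1/4$, by Eq.~(\ref{eq:eps}). Erasures and flips are independent of the state.

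The ideal measurements on all $r$ pairs constitute a logical Bell measurement. The logical $\hat Z\hat Z$ is the product of the $r$ values of $\hat Z\hat Z$, and each value of $\hat X\hat X$ equals the logical one. We decode the latter by the majority of the unerased reports, breaking ties at random. Let $Y_i=1,-1,0$ for a correct, flipped or erased report. By Markov's inequality,
\begin{equation}
\Pr\Big[\sum_iY_i\le0\Big]\le\Big(\mathbb E\,3^{-Y_1/2}\Big)^r\le\Big(1-s+\frac{\sqrt3}2s\Big)^r\le e^{-rs/8}\le e^{-r\eta\tau/40},
\end{equation}
where we used $s\ge7\mu/8\ge\eta\tau/5$. With $r=\lceil40(\eta\tau)^{-1}\ln(12/p)\rceil$, this probability is at most $p/12$.

\subsection{Preparation of states}

A step requires an encoded Bell pair on each link and a resource state at each site. To define the latter, write the instruction as a C-NOT circuit on its at most three inputs and at most three fresh ancillas, followed by measurements and discards. The resource state is the encoded form of the state obtained by applying this circuit to halves of Bell pairs. It has at most nine encoded qubits. All these states can be made from $\ket0$ and $\ket+$ with at most $g_0=O(r)$ C-NOTs, of which one is between stations in the case of a link.

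A C-NOT from a control $1$ to a target $2$ is obtained, up to a known Pauli operator, by preparing an ancilla $3$ in $\ket+$ and measuring $\hat Z_1\hat Z_3$, $\hat X_3\hat X_2$ and $\hat Z_3$ in this order \cite{Beenakker}. An attempt at a preparation thus needs at most $2g_0$ RNPMs, and we accept it if all of them click. With $\kappa=\eta\tau e^{-l_0/2L_{\rm att}}$, we use
\begin{equation}
\mu'=\frac{\kappa p}{48g_0}
\end{equation}
in these RNPMs. By Eq.~(\ref{eq:eps}), an accepted attempt contains a phase flip with probability at most $p/24$. We allow up to $A$ attempts, with the constant $A$ chosen so that
\begin{equation}
\big[1-(1-e^{-\mu'})^{2g_0}\big]^A\le\frac p{24}.
\end{equation}
Whether or not an attempt was accepted, we finish by applying a uniformly random element of the stabilizer group of the target state. This makes the output diagonal in the eigenbasis of that group and preserves its fidelity. The output is thus the target state with a random Pauli error, which is absent with probability at least $1-p/12$.

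\subsection{One step of the chain}

In each step, the stations first prepare the links and the resource states. Each station then teleports the inputs of its instruction through its resource state, by at most three logical Bell measurements, and measures the outputs that the instruction prescribes. The by-products are known Pauli operators. This takes $O(r)$ memories per station and communication only between neighbors. Its duration is bounded by a constant $\Delta$ that does not depend on $N$.

For $\nu>0$, the additional noise during a preparation is included in its Pauli error by the final randomization. Outside the preparations, the additional noise consists of Pauli errors and flipped reports. This is also true of a dark count in a Bell measurement. If it accompanies a true click in the other detector, we choose the parity at random. If there is no true click, the reported parity is uniformly random. In both cases we have an ideal Bell measurement whose reports are flipped independently of the state.

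The errors of the preparations, the erasures and flips in the Bell measurements, and the remaining noise events are mutually independent. Assign each of them to the station and step in which it arises. Assign the preparation of a link to the site on its right, and that of Bob's link to site $N$. Flag a location if one of its at most three preparations has an error, if one of its at most three Bell measurements has $\sum_iY_i\le0$, or if any additional noise event occurs in it. Each location has at most a constant number $Q$ of opportunities for additional noise. The flags are independent, and for $\nu\le\nu_0:=p/2Q$ each has probability at most
\begin{equation}
3\cdot\frac p{12}+3\cdot\frac p{12}+Q\nu\le p.
\end{equation}

Finally, fix all these random variables. The run is then the ideal encoded run with Pauli errors and flips. An unflagged location has a perfect resource state, and its decoded Bell outcomes can be wrong only because of errors on the incoming encoded qubits. A wrong Bell outcome is equivalent to a logical Pauli error on the incoming qubit. If that qubit is the data qubit, the preceding location of the same site is flagged, and the error is a fault of that location. If it is a port, the location to which the link is assigned is flagged, and we move the error to that end of the link. An error on a user's half is moved to the adjacent site in the same way. All remaining errors arise inside flagged locations and are faults of those locations. The stations therefore realize a chain with faults only at flagged locations, which proves Lemma~\ref{lem:rnpm}.

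\twocolumngrid

\begin{thebibliography}{99}
\bibitem{ATKI} K. Azuma, H. Takeda, M. Koashi, and N. Imoto, arXiv:1003.0181; Phys. Rev. A {\bf 85}, 062309 (2012).
\bibitem{BDCZ} H.-J. Briegel, W. D\"ur, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. {\bf 81}, 5932 (1998).
\bibitem{CTSL} L. Childress, J. M. Taylor, A. S. S{\o}rensen, and M. D. Lukin, Phys. Rev. Lett. {\bf 96}, 070504 (2006).
\bibitem{AB} D. Aharonov and M. Ben-Or, SIAM J. Comput. {\bf 38}, 1207 (2008).
\bibitem{GB} C. Gidney and T. Bergamaschi, arXiv:2502.16132.
\bibitem{Jiang} L. Jiang {\it et al.}, Phys. Rev. A {\bf 79}, 032325 (2009).
\bibitem{Fowler} A. G. Fowler {\it et al.}, Phys. Rev. Lett. {\bf 104}, 180503 (2010).
\bibitem{Mura} S. Muralidharan, J. Kim, N. L\"utkenhaus, M. D. Lukin, and L. Jiang, Phys. Rev. Lett. {\bf 112}, 250501 (2014).
\bibitem{Zwerger} M. Zwerger, A. Pirker, V. Dunjko, H. J. Briegel, and W. D\"ur, Phys. Rev. Lett. {\bf 120}, 030503 (2018).
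\bibitem{SPG} Y. Shi, A. Patil, and S. Guha, arXiv:2502.11174.
\bibitem{HK} D. Harley and R. K\"onig, arXiv:2604.05870.
\bibitem{MPS} P. Masajada, A. Philip, and A. Streltsov, arXiv:2605.23443.
\bibitem{Gacs} P. G\'acs, J. Comput. Syst. Sci. {\bf 32}, 15 (1986).
\bibitem{AGP} P. Aliferis, D. Gottesman, and J. Preskill, Quantum Inf. Comput. {\bf 6}, 97 (2006).
\bibitem{YK} H. Yamasaki and M. Koashi, Nat. Phys. {\bf 20}, 247 (2024).
\bibitem{Pattison} C. A. Pattison, G. Baranes, J. P. Bonilla Ataides, M. D. Lukin, and H. Zhou, arXiv:2408.15936.
\bibitem{LS} Y. H. Ling and J. Scarlett, arXiv:2112.07120.
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. {\bf 8}, 15043 (2017).
\bibitem{Knill} E. Knill, Nature {\bf 434}, 39 (2005).
\bibitem{BCH} A. M. Steane, IEEE Trans. Inf. Theory {\bf 45}, 2492 (1999); S. A. Aly, A. Klappenecker, and P. K. Sarvepalli, {\it ibid.} {\bf 53}, 1183 (2007).
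\bibitem{Bacon} D. Bacon, Phys. Rev. A {\bf 73}, 012340 (2006); P. Aliferis and A. W. Cross, Phys. Rev. Lett. {\bf 98}, 220502 (2007).
\bibitem{Eisert} J. Eisert, K. Jacobs, P. Papadopoulos, and M. B. Plenio, Phys. Rev. A {\bf 62}, 052317 (2000).
\bibitem{BDSW} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A {\bf 54}, 3824 (1996).
\bibitem{NFT} U. Niesen, C. Fragouli, and D. Tuninetti, IEEE Trans. Inf. Theory {\bf 53}, 4039 (2007).
\bibitem{GC} D. Gottesman and I. L. Chuang, Nature {\bf 402}, 390 (1999).
\bibitem{Lee} S.-W. Lee, K. Park, T. C. Ralph, and H. Jeong, Phys. Rev. Lett. {\bf 114}, 113603 (2015).
\bibitem{Pirandola} S. Pirandola, Commun. Phys. {\bf 2}, 51 (2019).
\bibitem{Beenakker} C. W. J. Beenakker, D. P. DiVincenzo, C. Emary, and M. Kindermann, Phys. Rev. Lett. {\bf 93}, 020501 (2004).
\end{thebibliography}

\end{document}
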